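\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathcal{C}}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A dimension count for finitely generated normal subgroups of right angled Artin pro-$\C$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions. Kochloukova and Zalesskii proved that the quotient of a right angled Artin pro-$\C$ group by a finitely generated, full, normal subgroup is finite-by-abelian. We give a short proof by counting dimensions in a finite permutation module. It uses no pro-$\C$ trees and no results on subgroups of free pro-$\C$ groups. The same count gives their theorem on finitely generated normal subgroups of groups acting on pro-$\C$ trees.
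\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finitely generated normal subgroups of right angled Artin pro-$\C$ groups (pro-$\C$ RAAGs). Here $\C$ is a non-trivial class of finite groups closed under subgroups, quotients and extensions. The pro-$\C$ RAAG $G_\Gamma$ of a finite simplicial graph $\Gamma$ is the pro-$\C$ group with generating set $V(\Gamma)$ and one relation $uv=vu$ for each pair of adjacent vertices $u,v$. Let $\Gamma_1,\ldots,\Gamma_r$ be the subgraphs of $\Gamma$ induced on the connected components of the complement graph. Then
$$G_\Gamma=G_{\Gamma_1}\times\cdots\times G_{\Gamma_r}$$
is the finest direct decomposition of $G_\Gamma$ along subgraphs. A subgroup is \emph{full} if it meets every factor $G_{\Gamma_i}$ non-trivially.

In \cite{CL} Casals-Ruiz and Lopez de Gamiz Zearra showed that the quotient of a discrete RAAG by a finitely generated, full, normal subgroup is finite-by-abelian. This extends Schreier's theorem on normal subgroups of free groups. In \cite{KZ} Kochloukova and Zalesskii obtained the following pro-$\C$ analogue. Further structural results on pro-$\C$ RAAGs were later proved by Casals-Ruiz, Pintonello and Zalesskii \cite{CPZ}.

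\medskip
{\bf Theorem A} {\it Let $N$ be a finitely generated, full, closed normal subgroup of a pro-$\C$ RAAG $G=G_\Gamma$. Then $G/N$ has open centre and finite commutator subgroup. Thus $G/N$ is both finite-by-abelian and abelian-by-finite.}

\medskip
In \cite{KZ} this is deduced from a result on trees \cite[Theorem 3.4]{KZ}.

\medskip
{\bf Theorem B} {\it Suppose that a pro-$\C$ group $G$ acts faithfully and irreducibly on a pro-$\C$ tree $T$ and that $T/G$ is finite. If $N\neq1$ is a finitely generated closed normal subgroup of $G$, then $T/N$ is finite unless $G$ is virtually procyclic.}

\medskip
The original proof of Theorem B approximates $G$ by fundamental groups of graphs of finite groups. It combines estimates of their Euler characteristics with the structure theorem for cofinite actions, a theorem providing free pro-$p$ subgroups that act freely, and the pro-$\C$ form of Schreier's theorem.

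In Section 3 we prove Theorem A without any of these tools. The point is to show that $NB$ is open, where $B$ is generated by the neighbours of a non-central vertex $v$. For a suitable open normal subgroup $W$, the Fox derivative with respect to $v$ maps $W$ onto a subspace of the permutation module $\F_p[G/WB]$. Put $m=[G:WB]$. This subspace has dimension at least $3m/4$, while the $N$-invariant vectors form a space of dimension at most $m/2$. On the other hand, finite generation forces $N$ to act trivially on a part of the subspace of bounded codimension. Hence $m$ is bounded.

In Section 4, which is not needed for Theorem A, we apply the same count to prove Theorem B and a version of Theorem A for graph products.

Several ingredients have earlier sources. The passage from the openness of the groups $NB$ to Theorem A is the argument of \cite{CL}, also used in \cite{KZ}. The derivation we use goes back to Magnus \cite{M} and Fox \cite{F}. The principle that a finitely generated normal subgroup limits the rank or the homology of finite index subgroups is well known; see \cite{AJN} for discrete groups and \cite{GJPZ} for profinite groups. Our contribution is the form of this principle given in Lemma \ref{count}, and its use in place of pro-$\C$ Bass--Serre theory.

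\section{Preliminaries}

\subsection{Profinite groups}
Subgroups are closed, maps are continuous and generation is topological. We write $d(H)$ for the least number of generators of $H$, and $X/H$ for the set of orbits of $H$ on $X$. We fix a prime $p$ with $\Z/p\in\C$, so that $\C$ contains all finite $p$-groups.

Recall that open subgroups of finitely generated profinite groups are finitely generated \cite[Section 2.5]{RZ}. Let $N$ be a normal subgroup and $U$ an open normal subgroup of a profinite group $G$. Set
$$\mathcal W(N,U)=\{W \hbox{ open and normal in } G \mid N\cap U\leq W\leq U\}.$$
Every $W$ in this family satisfies $N\cap W=N\cap U$. Moreover, for any subgroup $B$ of $G$,
\begin{equation}\label{open}
\hbox{if $[G:WB]$ is bounded for $W\in\mathcal W(N,U)$, then $NB$ is open.}
\end{equation}
Indeed, the groups $WB$ form a downward directed family with intersection $(N\cap U)B$, and a bound on the index gives this family a least member.

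We also use Schur's theorem \cite[10.1.4]{Rob}: if the centre of a group has finite index, then its commutator subgroup is finite.

\subsection{Derivations}
Let $X$ be a finite $G$-set and $\F_p[X]$ the permutation module with basis $X$. A \emph{derivation} is a map $D:G\to\F_p[X]$ such that
$$D(gh)=D(g)+gD(h).$$
Equivalently, $g\mapsto(D(g),g)$ is a homomorphism $G\to\F_p[X]\rtimes G$. Suppose that a normal subgroup $W$ acts trivially on $X$. Then $D$ is a homomorphism on $W$, and
\begin{equation}\label{conj}
D(gwg^{-1})=D(g)+gD(w)+gD(g^{-1})=gD(w)\qquad(g\in G,\ w\in W).
\end{equation}
In particular $D(W)$ is a $G$-submodule. We denote its codimension in $\F_p[X]$ by $\codim D(W)$.

\section{Finitely generated normal subgroups of pro-$\C$ RAAGs}

\begin{lemma}\label{count}
Let $G$ be a profinite group, $N$ a finitely generated normal subgroup and $W$ an open normal subgroup. For every finite $G/W$-set $X$ and every derivation $D:G\to\F_p[X]$,
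$$|X|\leq \codim D(W)+|X/N|+d(N)\,d(N\cap W).$$
\end{lemma}

\begin{proof}
Let $n_1,\ldots,n_d$ generate $N$, where $d=d(N)$. Consider the linear map
$$D(W)\to\F_p[X]^d,\qquad z\mapsto(n_1z-z,\ldots,n_dz-z).$$
A vector in the kernel is $N$-invariant, so its coefficients are constant on $N$-orbits. Thus the kernel has dimension at most $|X/N|$. By (\ref{conj}), for $w\in W$ we have
$$n_iD(w)-D(w)=D(n_iwn_i^{-1}w^{-1})\in D(N\cap W).$$
As $D(N\cap W)$ is a homomorphic image of $N\cap W$, its dimension is at most $d(N\cap W)$. Hence $\dim D(W)\leq|X/N|+d\cdot d(N\cap W)$.
\end{proof}

For the rest of this section $G=G_\Gamma$. Given a vertex $v$, let $A_v$ be the subgroup generated by all the other vertices, and let $B_v\leq A_v$ be the subgroup generated by the neighbours of $v$.

Let $W$ be an open normal subgroup of $G$, let $X=G/WB_v$ and let $x\in X$ be the trivial coset. Send $v$ to $(x,v)$ and every other vertex $u$ to $(0,u)$ in the pro-$\C$ group $\F_p[X]\rtimes G$. The neighbours of $v$ fix $x$, so the defining relations of $G$ are preserved. We obtain a derivation $D=D_{v,W}:G\to\F_p[X]$ with
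$$D(v)=x,\qquad D(A_v)=0.$$

The next lemma takes the place of \cite[Lemmas 4.1 and 4.2]{KZ}. Retractions are used in a similar way in \cite[Section 3]{CPZ}.

\begin{lemma}\label{core}
Let $N$ be a normal subgroup of $G$ and $v$ a vertex of $\Gamma_i$.
\begin{enumerate}
\item[(a)] If $N\leq A_v$, then $N\leq B_v$.
\item[(b)] If $N\leq B_v$, then $N\cap G_{\Gamma_i}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n\in N$. Both $n$ and $n'=v^{-1}nv$ lie in $A_v$, so $D=D_{v,W}$ gives
$$nx=D(nv)=D(vn')=x.$$
Thus $n\in WB_v$ for every open normal subgroup $W$, and so $n\in B_v$.

(b) Let $S$ be the set of vertices $u$ with $N\leq A_u$. It contains $v$. If $u\in S$ and $u'$ is not adjacent to $u$, then $N\leq B_u\leq A_{u'}$ by (a), so $u'\in S$. Since the complement of $\Gamma_i$ is connected, $V(\Gamma_i)\subseteq S$. Hence for each $u\in V(\Gamma_i)$ the retraction $G\to A_u$ that kills $u$ is the identity on $N$. The composite of these retractions is the identity on $N$ and kills $G_{\Gamma_i}$.
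\end{proof}

\begin{proposition}\label{link}
Let $v$ be a vertex that is not adjacent to some vertex $u\neq v$. If $N$ is a finitely generated normal subgroup of $G$ and $N\not\leq B_v$, then $NB_v$ is open.
\end{proposition}

\begin{proof}
Write $A=A_v$ and $B=B_v$. Let $\chi:G\to\Z/p^2$ be the homomorphism that sends $u$ to $1$ and the other vertices to $0$. Choose an open normal subgroup $U\leq\ker\chi$ of $G$ with $N\not\leq UB$. Take $W\in\mathcal W(N,U)$, and put $X=G/WB$, $m=|X|$ and $D=D_{v,W}$.

For $g\in G$, $w\in W$ and $a\in A$ we have
$$D(gwa)=D(g)+gD(w)\in D(g)+D(W).$$
So $D$ takes at most $[G:WA]$ values modulo $D(W)$. The values of $D$ span $\F_p[X]$, because $D(gv)-D(g)=gx$. Also $[WA:WB]\geq4$, since $\chi$ maps $WA$ onto $\Z/p^2$ and kills $WB$. Therefore
$$\codim D(W)\leq[G:WA]\leq m/4.$$
The normal subgroup $N$ does not fix $x$, so it fixes no point of the transitive $G$-set $X$. Thus $|X/N|\leq m/2$, and Lemma \ref{count} gives
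$$m\leq \frac m4+\frac m2+d(N)\,d(N\cap U).$$
Hence $m\leq4\,d(N)\,d(N\cap U)$. This bound is finite and independent of $W$, so $NB$ is open by (\ref{open}).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $v$ be a vertex. If $v$ is adjacent to all other vertices, it is central in $G$. Otherwise $N\not\leq B_v$ by fullness and Lemma \ref{core}(b), so $NB_v$ is open by Proposition \ref{link}; and $NB_v/N$ centralizes $vN$. In both cases $vN$ has open centralizer in $G/N$. The centre of $G/N$ is the intersection of these finitely many centralizers, so it is open. By Schur's theorem the commutator subgroup of $G/N$ is finite.
\end{proof}

\section{Normal subgroups of pro-$\C$ groups acting on trees}

We follow the conventions of \cite{R}. Let a pro-$\C$ group $G$ act on a pro-$\C$ tree $T$. The action commutes with the incidence maps $d_0,d_1$, and it is \emph{irreducible} if $T$ has no proper invariant subtree. Assume that $T/G$ is finite. Then $T$ is the inverse limit of the finite connected graphs $T/W$, where $W$ runs over the open normal subgroups of $G$. The edge set $E(T)$ is a finite union of orbits and so is compact. By the definition of a pro-$\C$ tree, the sequence
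\begin{equation}\label{tree}
0\to\F_p[[E(T)]]\stackrel{\delta}{\to}\F_p[[V(T)]]\to\F_p\to0,\qquad\delta(e)=d_1(e)-d_0(e),
\end{equation}
is exact. We need two standard facts.
\begin{enumerate}
\item[(T1)] An inverse limit of finite connected graphs is connected, and a non-empty connected profinite subgraph of a pro-$\C$ tree is a pro-$\C$ tree \cite[Sections 2.1 and 2.4]{R}.
\item[(T2)] If a pro-$\C$ group $H$ acts on a pro-$\C$ tree, its fixed set is empty or a subtree. It is non-empty when $H$ is finite \cite[Theorems 4.1.5 and 4.1.8]{R}.
\end{enumerate}
By (T2), if $G$ acts irreducibly then a normal subgroup that fixes a point of $T$ acts trivially.

The following lemma replaces the inequality $[WA:WB]\geq4$ of Section 3. Its last step matches vertices with edges, as does the proof of \cite[Lemma 3.2]{KZ}. A \emph{bridge} of a finite graph is an edge that lies on no circuit.

\begin{lemma}\label{excess}
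Suppose that $G$ acts faithfully and irreducibly, that $T/G$ is finite and that $G$ is not virtually procyclic. Then there are an open normal subgroup $U_0$ and an integer $k\geq1$ such that every open normal subgroup $W$ of $G$ contained in $U_0$ satisfies
$$|V(T/W)|\leq(1-1/k)\,|E(T/W)|.$$
\end{lemma}

\begin{proof}
Below $U$ and $W$ denote open normal subgroups of $G$. As $G\neq1$ acts faithfully, $T$ has an edge.

1) We show that the image of any given edge $e$ in $T/W$ is not a bridge once $W$ is small enough. Suppose first that it is a bridge in every $T/U$. Delete from $T/U$ the image of the orbit $Ge$. The remaining components are the vertices of a finite tree, whose edges are the deleted ones. The group $G$ acts on this tree without inversions, so it preserves some component. As $U$ varies, the non-empty finite sets of $G$-invariant components form an inverse system, so we can choose such components compatibly. By (T1) their inverse limit is an invariant subtree missing $e$, which contradicts irreducibility.

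So the image of $e$ lies on a circuit in some $T/U$. For $W\leq U$, lift this circuit to a path in $T/W$ that begins with the image of $e$. The path joins a vertex $y$ to $gy$ for some $g\in U/W$. Its translates by the powers of $g$ form a closed path that crosses the image of $e$, always in the same direction. Hence that image is not a bridge.

2) There are finitely many orbits of edges, so by 1) there is $U$ such that $T/W$ has no bridges for all $W\leq U$. Suppose that all these graphs are circuits. Then the maps $T/W\to T/U$ are coverings. The subgroup of index at most $2$ in $G$ that preserves a cyclic orientation of $T/U$ therefore acts by rotations on every $T/W$. By faithfulness it is procyclic, a contradiction. So some $Y=T/U_0$ has no bridges and is not a circuit. Put $k=|E(Y)|$.

3) Let $W\leq U_0$, and for $y\in Y$ let $f(y)$ be the size of the fibre of $T/W\to Y$ over $y$. If a vertex $y$ is an end of an edge $e$, the fibre over $e$ maps onto the fibre over $y$, so $f(y)\leq f(e)$.

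Choose an edge $e_0$ of $Y$ with $f(e_0)\geq|E(T/W)|/k$. By the choice of $Y$, the graph $Y\setminus\{e_0\}$ is connected and contains a circuit. Assign to each vertex $y$ an incident edge $e_y$ of this graph: the next edge around the circuit if $y$ lies on it, and otherwise the first edge of a shortest path to the circuit. The edges $e_y$ are distinct, so
$$|V(T/W)|=\sum_{y\in V(Y)}f(y)\leq\sum_{y\in V(Y)}f(e_y)\leq|E(T/W)|-f(e_0),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume that $G$ is not virtually procyclic, and take $U_0$ and $k$ from Lemma \ref{excess}.

Every $N$-orbit in $T$ is infinite. Otherwise some open normal subgroup $N_1$ of $N$ fixes a point. By (T2) the finite group $N/N_1$ then fixes a point of the subtree $T^{N_1}$. So $N$ acts trivially, contrary to faithfulness. Since $N$ is normal and $T/G$ is finite, we can therefore choose an open normal subgroup $U\leq U_0$ of $G$ such that all $N$-orbits in $E(T/U)$ have at least $2k$ elements.

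Take $W\in\mathcal W(N,U)$, and put $X=E(T/W)$ and $m=|X|$. Then $|X/N|\leq m/(2k)$. Fix a vertex $y_0$ of $T$. Using (\ref{tree}), for $y\in V(T)$ let $c(y)$ be the image of $\delta^{-1}(y-y_0)$ in $\F_p[X]$. The map $c$ is continuous, since by compactness $\delta$ is a homeomorphism onto its image. Set $D(g)=c(gy_0)$. From $gy-y_0=(gy_0-y_0)+g(y-y_0)$ we get
$$c(gy)=D(g)+g\,c(y).$$
Taking $y\in Gy_0$ shows that $D$ is a derivation. Taking $g\in W$ shows that, modulo $D(W)$, the map $c$ is constant on $W$-orbits. The values of $c$ span $\F_p[X]$, because the image of an edge $e$ is $c(d_1(e))-c(d_0(e))$. Hence
$$\codim D(W)\leq|V(T/W)|\leq(1-1/k)\,m.$$
Lemma \ref{count} now gives $m\leq2k\,d(N)\,d(N\cap U)$. For $t\in T$ with stabilizer $G_t$ we have $[G:WG_t]\leq m$, so $NG_t$ is open by (\ref{open}). Thus each of the finitely many $G$-orbits in $T$ splits into finitely many $N$-orbits.
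\end{proof}

Finally, let $G$ be the pro-$\C$ graph product of non-trivial pro-$\C$ groups $G(v)$, $v\in V(\Gamma)$. This is their free pro-$\C$ product modulo the relations $[G(u),G(v)]=1$ for adjacent $u,v$. Again $G=G_1\times\cdots\times G_r$, where $G_i$ is the graph product over $\Gamma_i$. Call $G_i$ \emph{small} if $\Gamma_i$ has one vertex, or has two vertices whose groups both have order $2$.

\begin{corollary}\label{products}
Let $N$ be a finitely generated normal subgroup of the graph product $G$ that meets every $G_i$ non-trivially. If all proper quotients of the small factors are finite-by-abelian, then so is $G/N$.
\end{corollary}

\begin{proof}
The images of the $G_i$ in $G/N$ commute and generate $G/N$. So it suffices to show that each image has finite commutator subgroup. For small factors this is the hypothesis.

Let $G_i$ not be small. If $\Gamma_i$ has more than two vertices, some vertex of it is non-adjacent to two others. So in all cases $G_i$ maps onto a free pro-$\C$ product $P\amalg Q$ with $P,Q\in\C$, $|P|\geq2$ and $|Q|\geq3$. The kernel of $P\amalg Q\to P\times Q$ is free pro-$\C$ of rank $(|P|-1)(|Q|-1)\geq2$. Hence $G_i$ is not virtually procyclic.

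For $v\in V(\Gamma_i)$ define $A_v$ and $B_v$ as before, with vertex groups in place of vertices. The amalgam $G=A_v\amalg_{B_v}(B_v\times G(v))$ is proper, since its factors are retracts of $G$. So $G$ acts on its standard pro-$\C$ tree, which has edge set $G/B_v$ and whose vertex stabilizers are the conjugates of the two factors \cite[Chapter 6]{R}. The action is transitive on edges and fixes no vertex, so it is irreducible. A normal subgroup contained in $A_v$ therefore acts trivially and lies in $B_v$. This is statement (a) of Lemma \ref{core}, and (b) follows from it as before.

Thus the kernel $K\leq B_v$ of the action meets $G_i$ trivially. It follows that $N\not\leq K$ and that $G/K$ is not virtually procyclic. By Theorem B applied to $G/K$, the group $NB_v$ is open. The intersection of these groups over $v\in V(\Gamma_i)$ is open and centralizes $G_i$ modulo $N$. Schur's theorem completes the proof.
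\end{proof}

\begin{remark}
The virtually procyclic cases do need separate treatment. In Theorem B, let $\widehat\Z$ act on its profinite Cayley graph $T$ and take $N=\Z_2$; then $T/N$ is infinite. Corollary \ref{products} corresponds to \cite[Theorem 4.4]{KZ}, where the hypothesis is imposed only on the one-vertex factors. For a factor $C_2\amalg C_2$ it holds automatically in the pro-$2$ case, but it cannot be dropped in general: the quotient of the profinite group $C_2\amalg C_2=\widehat\Z\rtimes C_2$ by $\Z_2$ has infinite commutator subgroup.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJN} M. Ab\'ert, A. Jaikin-Zapirain, N. Nikolov, \emph{The rank gradient from a combinatorial viewpoint}, Groups Geom. Dyn. 5 (2011), 213--230.

\bibitem{CL} M. Casals-Ruiz, J. Lopez de Gamiz Zearra, \emph{On finitely generated normal subgroups of right-angled Artin groups and graph products of groups}, arXiv:2206.12182.

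\bibitem{CPZ} M. Casals-Ruiz, M. Pintonello, P. Zalesskii, \emph{Pro-$\C$ RAAGs}, arXiv:2311.13439.

\bibitem{F} R. H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. (2) 57 (1953), 547--560.

\bibitem{GJPZ} F. Grunewald, A. Jaikin-Zapirain, A. G. S. Pinto, P. A. Zalesskii, \emph{Normal subgroups of profinite groups of non-negative deficiency}, arXiv:0810.2027.

\bibitem{KZ} D. H. Kochloukova, P. A. Zalesskii, \emph{Finitely generated normal pro-$\C$ subgroups in right angled Artin pro-$\C$ groups}, arXiv:2305.03683. Statements and numbering refer to the preprint of May 2023.

\bibitem{M} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) 40 (1939), 764--768.

\bibitem{R} L. Ribes, \emph{Profinite Graphs and Groups}, Springer, 2017.

\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

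\end{thebibliography}

\end{document}
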